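\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lp}{\triangle_H}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sharp bounds for the horizontal heat kernel]{Sharp bounds for the heat kernel of the horizontal Laplacian in non-negatively curved Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete Sasakian manifold with non-negative Webster--Ricci curvature, we show that the heat kernel of the horizontal Laplacian dominates that of the Heisenberg group on the diagonal and along every Reeb orbit, with equality only for the Heisenberg group. This sub-Riemannian Cheeger--Yau theorem is derived from a Li--Yau inequality that is non-local in the vertical direction and is an identity for the Heisenberg heat kernel.
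\end{abstract}

\maketitle

\section{Introduction}\label{S:ID}

If $N^d$ is a complete Riemannian manifold with $\mathrm{Ric}\geq 0$, the theorem of Cheeger and Yau \cite{CY} bounds its heat kernel from below by the Euclidean one. In particular
\begin{equation}\label{E:CY}
p_t(x,x)\geq (4\pi t)^{-d/2}.
\end{equation}
Li and Yau \cite{LY} showed that this follows from a differential inequality for positive solutions of the heat equation,
\begin{equation}\label{E:LY}
\partial_t u+\frac{d}{2t}\,u\geq \frac{|\nabla u|^2}{u},
\end{equation}
which is an identity for the Gaussian. Whereas the Lichnerowicz theorem controls one eigenvalue, \eqref{E:CY} is a sharp constraint on the whole spectrum.

In sub-Riemannian geometry, Greenleaf \cite{G} proved the sharp Lichnerowicz theorem for pseudohermitian manifolds, and Hladky \cite{H} obtained first eigenvalue bounds for general structures of step 2. For the heat kernel, the known curvature estimates are not sharp even in the torsion-free, or Sasakian, case. Inequalities of Li--Yau type were proved in \cite{BBBQ,CKL} and, in great generality, by Baudoin and Garofalo \cite{BG}. On a Sasakian manifold of dimension $2n+1$, the Harnack inequality of \cite{BG} has time exponent $n+3$, while scaling predicts $n+1$. Theorems of Cheeger--Yau type were given by Agrachev and Lee \cite{AL} in dimension three, and by Baudoin, Grong, Kuwada, Neel and Thalmaier \cite{BGKNT} under bounds stronger than a Ricci bound. These compare with a one-dimensional equation in the Carnot--Carath\'eodory distance. The heat kernel of the Heisenberg group $\Hn=\mathbb{C}^n\times\R$, however, is not a function of that distance. It is given by \cite{Ga}
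\begin{equation}\label{E:Heis}
p^{\mathbb H}_t\big(0,(z,\sigma)\big)=\frac1{2\pi}\int_\R e^{i\sigma\tau}\Big(\frac{\tau}{4\pi\sinh t\tau}\Big)^n e^{-\frac14|z|^2\tau\coth t\tau}\,d\tau .
\end{equation}

Our aim is a comparison with \eqref{E:Heis} itself, assuming only a Ricci bound. Let $\Rc$ be the Ricci curvature of the Tanaka--Webster connection, $\phi_\sigma$ the flow of the Reeb field $T$, and $p_t$ the kernel of $P_t=e^{t\lp}$. Set $h_t(\sigma)=p_t^{\mathbb H}(0,(0,\sigma))$.

\begin{thmA}
If $M^{2n+1}$ is a complete Sasakian manifold with $\Rc\geq0$, then
\[ p_t(x,\phi_\sigma x)\geq h_t(\sigma)\qquad\text{for all }x\in M,\ \sigma\in\R,\ t>0. \]
Equality for a single triple $(x,\sigma,t)$ forces $M$ to be isomorphic to $\Hn$. In particular, if $M$ is compact then the eigenvalues of $-\lp$ satisfy
\[ \sum_{j\geq0} e^{-t\lambda_j}>\frac{h_1(0)\operatorname{Vol}(M)}{t^{n+1}}\qquad\text{for all }t>0. \]
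\end{thmA}

The right hand side of the last inequality is the Weyl term, so the constant is optimal on every compact $M$. In Section~\ref{S:EX} we show that the natural pointwise comparison can fail off the Reeb orbit, even when $\Rc=0$. Negative lower bounds are treated in Theorem~\ref{T:neg}.

Theorem A comes from an analogue of \eqref{E:LY} whose coefficients are functions of the operator $D=-i\nabla_T$.

\begin{thmB}
Let $M$ be as in Theorem A and let $u=P_tf$, where $f\neq0$ is a finite positive measure with compact support. There is a unique square integrable horizontal field $b=b_t$ with $(D\coth tD+J\nabla_T)b=2\nabla_Hu$, and
\begin{equation}\label{E:Harnack}
\partial_tu+nD\coth(tD)\,u\ \geq\ \Big(\frac{D}{2\sinh tD}\Big)^2\frac{|b|^2}{u}\ \geq\ 0 .
\end{equation}
The first inequality is an identity for the heat kernel of $\Hn$.
\end{thmB}

The operator in the middle of \eqref{E:Harnack} is convolution along Reeb orbits with a positive function. The one on the left is
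\begin{equation}\label{E:LK}
D\coth(tD)\,u(y)=\frac{u(y)}t+\frac{\pi}{4t^2}\int_0^\infty\frac{2u(y)-u(\phi_\sigma y)-u(\phi_{-\sigma}y)}{\sinh^2(\pi\sigma/2t)}\,d\sigma .
\end{equation}
When $Tu=0$ we have $b=2t\nabla_Hu$, and \eqref{E:Harnack} is \eqref{E:LY} with $d=2n$. Although it is non-local, \eqref{E:Harnack} has sharp pointwise consequences.

\begin{thmC}
For $M$ and $u$ as in Theorem B and $0<s<t$,
\[ |Tu_t|\leq\frac\pi t\,u_t,\qquad s^{n+1}u_s\leq C_n\,t^{n+1}u_t , \]
where $C_n$ depends only on $n$ and $C_1=C_2=1$. The constant $\pi$ and the exponent $n+1$ are optimal for every $n$.
\end{thmC}

We do not know whether $C_n=1$ is admissible for $n\geq3$. The method does not treat pseudohermitian torsion, and it does not give a comparison with the sphere when $\Rc>0$.

The proof attaches to $u$ a vector field $b$ and a function $c$, which play the role of the first and second moments of the anti-development of Brownian motion. The triple $(u,b,c)$ solves a linear system that preserves the inequality $|b|^2\leq uc$, and the Sasakian commutation rules allow this system to be solved exactly. The Ricci damping in the system is that of Bismut's formula \cite{Bi}, and the use of an invariant cone follows Hamilton \cite{Ha}. On $\mathbb H^1$, the complex commutation rule was used for gradient bounds by Bakry, Baudoin, Bonnefont and Chafa\"\i\ \cite{BBBC}.

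\section{Computation}\label{S:CP}

Let $(M^{2n+1},\theta,J)$ be a connected strictly pseudoconvex pseudohermitian manifold. We use the conventions of \cite[\S5.3]{H}. Thus $HM=\ker\theta$ carries the metric $\ip XY=d\theta(X,JY)$, which is extended by making $T$ a unit normal. Volume and completeness refer to this extension. The manifold is \emph{Sasakian} if the Tanaka--Webster connection satisfies $\mathrm{Tor}(T,\cdot)=0$. In that case $\phi_\sigma$ preserves the whole structure and $\nabla_T$ is the Lie derivative. The local quotients by $T$ are K\"ahler, and the curvature of $\nabla$ is the pull-back of theirs.

Throughout this section, $M$ is complete and Sasakian and
\[ \Rc\geq-K \text{ on } HM,\qquad K\geq0 . \]

Let $E_1,\dots,E_{2n}$ be a local orthonormal frame for $HM$. We set $\lp=\sum_i\nabla^2_{E_i,E_i}$, both on functions and on horizontal fields, and $\dv V=\sum_i\ip{\nabla_{E_i}V}{E_i}$. For horizontal $X,Y$ we have $\mathrm{Tor}(X,Y)=\ip{JX}YT$, so
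\begin{equation}\label{E:Ricci}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\ip{JX}{Y}\nabla_T .
\end{equation}
Together with the K\"ahler identity $\frac12\sum_iR(E_i,JE_i)=-J\Rc$, this gives
\begin{equation}\label{E:trace}
\sum_i\nabla^2_{E_i,JE_i}f=-nTf,\qquad \sum_i\nabla^2_{E_i,JE_i}V=-J\Rc V-n\nabla_TV .
\end{equation}
We split the horizontal gradient into $\nabla^\pm f=\frac12(1\mp iJ)\nabla_Hf$, so that $J\nabla^\pm f=\pm i\nabla^\pm f$. The next two lemmas are forms of the Bochner--Kodaira identity; compare \cite{G}.

\begin{lem}\label{L:comm}
For a smooth complex function $f$,
\begin{equation}\label{E:comm}
\dv\nabla^\pm f=\tfrac12(\lp\pm nD)f,\qquad (\lp-\Rc)\nabla^\pm f=\nabla^\pm(\lp\pm2D)f .
\end{equation}
If $JV=iV$, and $\mathcal AV(X)=\frac1{\sqrt2}(\nabla_XV+i\nabla_{JX}V)$ for $X\in HM$, then
\begin{equation}\label{E:AA}
\mathcal A^*\mathcal AV=(-\lp-\Rc-nD)V .
\end{equation}
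\end{lem}

\begin{proof}
By \eqref{E:trace}, $\dv J\nabla_Hf=nTf$, which yields the first identity. Now apply \eqref{E:Ricci}, first to $f$ and then to $\nabla_Hf$. Since $\nabla J=0$ and $\nabla_T\nabla_Hf=\nabla_HTf$,
\begin{align*}
\ip{\lp\nabla_Hf}{Y}&=\sum_i\ip{\nabla^2_{E_i,Y}\nabla_Hf}{E_i}-\ip{J\nabla_HTf}{Y}\\
&=Y\lp f+\Rc(\nabla_Hf,Y)-2\ip{J\nabla_HTf}{Y}.
\end{align*}
As $\Rc$ commutes with $J$, projecting onto the eigenspaces of $J$ gives the second identity. Finally $\mathcal A^*\mathcal A=-\lp-i\sum_i\nabla^2_{E_i,JE_i}$, so \eqref{E:AA} follows from \eqref{E:trace}.
\end{proof}

Completeness provides cutoffs $\chi_j\in C_c^\infty(M)$ with $0\leq\chi_j\leq1$, $\chi_j\to1$ and $\sup|\nabla_H\chi_j|\to0$. It also makes $\lp$ essentially self-adjoint \cite{S}. The Reeb flow acts on $L^2$ as the unitary group $e^{i\sigma D}$, which commutes with $P_t$. So $-\lp$ and $D$ have a joint spectral measure. We denote its variables by $(\lambda,\tau)$, its support by $\Sigma$, and the scalar measure of $f$ by $\mu_f$. A function on $\Sigma$ is identified with the operator that it defines.

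By hypoellipticity, $\mathcal D=\bigcap_k\operatorname{Dom}\lp^k$ embeds continuously in $C^\infty(M)$. Since the Reeb flow preserves the norms of $\mathcal D$, every element of $\mathcal D$ is bounded along each orbit.

\begin{lem}\label{L:spec}
On $\Sigma$ we have $\lambda\geq n|\tau|$ and, for either choice of sign,
\begin{equation}\label{E:gap}
\lambda\neq\pm n\tau\quad\Longrightarrow\quad\lambda\geq\pm(n+2)\tau-2K .
\end{equation}
Moreover, for $f\in\mathcal D$,
\begin{equation}\label{E:norm}
2\|\nabla^\pm f\|^2=\int(\lambda\mp n\tau)\,d\mu_f .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\mu_f$ has bounded support. Then \eqref{E:norm} follows from \eqref{E:comm} by integrating by parts with the cutoffs. Hence $\lambda\geq n|\tau|$ on $\Sigma$, and \eqref{E:norm} extends to $\mathcal D$.

For the same $f$, put $V=\nabla^+f$. By Lemma~\ref{L:comm},
\[ \mathcal A^*\mathcal AV+2(\Rc+K)V=\nabla^+\big(-\lp-(n+2)D+2K\big)f . \]
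Take the $L^2$ product with $\chi_j^2V$, and use
\[ \operatorname{Re}(\mathcal A^*\mathcal AV,\chi_j^2V)=\|\mathcal A(\chi_jV)\|^2-\big\||\nabla_H\chi_j|\,V\big\|^2 . \]
Letting $j\to\infty$ gives
\[ \int(\lambda-n\tau)\big(\lambda-(n+2)\tau+2K\big)\,d\mu_f\geq0 . \]
Since $f$ is arbitrary, the integrand is non-negative on $\Sigma$. Complex conjugation takes $\tau$ to $-\tau$ and gives the other sign.
\end{proof}

We can now introduce the moments.

\begin{defn}
Let $\beta_t(r)=\int_0^te^{-sr}ds$ and $\gamma_t(r)=\int_0^t\beta_s(r)\,ds$. Define functions on $\Sigma$ by
\begin{align*}
G_t^\pm&=2\cdot\mathbf 1_{\{\lambda\neq\pm n\tau\}}\,\beta_t(K\mp2\tau)\,e^{-t\lambda},\\
Q_t&=4\Big(nt-\sum_\pm(\lambda\mp n\tau)\,\gamma_t(K\mp2\tau)\Big)e^{-t\lambda}.
\end{align*}
The \emph{moments} of a compactly supported finite positive measure $f\neq0$ are
\[ u=P_tf,\qquad b=\nabla^+G_t^+f+\nabla^-G_t^-f,\qquad c=Q_tf . \]
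\end{defn}

The factors $\beta_t$ and $\gamma_t$ grow exponentially in $\tau$, but Lemma~\ref{L:spec} compensates for this. Where $\lambda\ne\pm n\tau$, \eqref{E:gap} gives $\pm2\tau-K\leq\frac23\lambda+K$. Therefore
\begin{equation}\label{E:bound}
|G_t^\pm|+|Q_t|\leq C(n)\,t(1+t\lambda)\,e^{Kt}e^{-t\lambda/3}\qquad\text{on }\Sigma .
\end{equation}
Likewise, each $t$-derivative is bounded by a polynomial in $\lambda$ times $e^{-t\lambda/3}$, locally uniformly in $t$.

A multiplier $m$ with such decay acts on $f$ by $mf=(e^{\e\lambda}m)P_\e f$ for small $\e$, since $P_\e f\in L^2$. It follows that $u$, $G_t^\pm f$ and $c$ are smooth curves in $\mathcal D$, so the moments are smooth on $M\times(0,\infty)$. They are real, because conjugation exchanges the two signs, and $u>0$ because $p_t>0$.

\begin{lem}\label{L:system}
With $\Box=\partial_t-\lp$, the moments satisfy
\[ \Box u=0,\qquad \Box b=2\nabla_Hu-(\Rc+K)b,\qquad \Box c=4\dv b+4nu . \]
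\end{lem}

\begin{proof}
By \eqref{E:comm}, $(\Box+\Rc+K)\nabla^\pm=\nabla^\pm(\Box+K\mp2D)$. Since $(\partial_t+r)\beta_t(r)=1$,
\[ (\Box+\Rc+K)\nabla^\pm G_t^\pm f=2\nabla^\pm\mathbf 1_{\{\lambda\neq\pm n\tau\}}u=2\nabla^\pm u , \]
where the last step uses \eqref{E:norm}. Adding the two signs gives the equation for $b$. By \eqref{E:comm}, $\dv b$ is obtained by applying the multiplier $-\sum_\pm(\lambda\mp n\tau)\beta_t(K\mp2\tau)e^{-t\lambda}$ to $f$. Comparing this with $(\partial_t+\lambda)Q_t$ gives the equation for $c$.
\end{proof}

The following identity takes the place of a curvature-dimension inequality. We write $I$ for the identity of $HM$.

\begin{lem}\label{L:Bochner}
Let $v\geq0$ be a smooth function with $(u+v)(c+v)=|b|^2$ on an open subset of $M\times(0,\infty)$, and set $w=b/(u+v)$. Then
\begin{equation}\label{E:v}
\begin{split}
(1+|w|^2)\,\Box v&=4nv-4\ip{\nabla_Hv}{w}\\
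&\qquad-2(u+v)\big(|\nabla_Hw+I|^2+(\Rc+K)(w,w)\big).
\end{split}
\end{equation}
If instead $w=b/u$, then on all of $M\times(0,\infty)$
\begin{equation}\label{E:F}
\Box\Big(c-\frac{|b|^2}{u}\Big)=2u\big(|\nabla_Hw+I|^2+(\Rc+K)(w,w)\big).
\end{equation}
\end{lem}

\begin{proof}
For any smooth horizontal field $w$, put $W=c-2\ip bw+u|w|^2$ and $Y=b-uw$. By Lemma~\ref{L:system} and the product rule,
\begin{align*}
\Box W&=4\dv b+4nu-4\ip{\nabla_Hu}{w}+2\ip{(\Rc+K)b}{w}-2\ip{Y}{\Box w}\\
&\qquad+4\sum_i\ip{\nabla_{E_i}b-(E_iu)w}{\nabla_{E_i}w}-2u|\nabla_Hw|^2 .
\end{align*}
Substituting $\nabla_{E_i}b-(E_iu)w=\nabla_{E_i}Y+u\nabla_{E_i}w$ and $|I|^2=2n$, we get
\begin{equation}\label{E:W}
\begin{split}
\Box W&=2u|\nabla_Hw+I|^2+2\ip{(\Rc+K)b}{w}\\
&\qquad+4\ip{\nabla_HY}{\nabla_Hw+I}-2\ip{Y}{\Box w}.
\end{split}
\end{equation}
For $w=b/u$ we have $Y=0$, and this is \eqref{E:F}.

For $w=b/(u+v)$ we have $Y=vw$ and $W=-v(1+|w|^2)$. Hence
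\[ \Box W=-(1+|w|^2)\Box v-2v\ip w{\Box w}+2v|\nabla_Hw|^2+4\sum_i(E_iv)\ip{w}{\nabla_{E_i}w}. \]
Equating this with \eqref{E:W} gives \eqref{E:v}.
\end{proof}

\begin{thm}\label{T:cone}
The moments satisfy $|b|^2\leq uc$ on $M\times(0,\infty)$. In particular $c\geq0$.
\end{thm}

\begin{proof}
Assume first that $f\in C_c^\infty(M)$. Let $v$ be the negative part of the smaller eigenvalue of $\left(\begin{smallmatrix}u&|b|\\|b|&c\end{smallmatrix}\right)$, that is,
\[ v=\Big(\sqrt{\tfrac14(u-c)^2+|b|^2}-\tfrac12(u+c)\Big)_+ . \]
We must show that $v=0$. This function is locally Lipschitz, and $v\leq|b|+|c|$ because $u>0$. By \eqref{E:norm} and \eqref{E:bound}, $\|v_t\|=O(t)$ on bounded time intervals.

On the set $\{v>0\}$ the square root does not vanish, so $v$ is smooth there and $(u+v)(c+v)=|b|^2$. By \eqref{E:v}, on this set
\[ \Box v\leq2|\nabla_Hv|+4nv . \]
Multiply by $\chi_j^2(v-\delta)_+$, integrate by parts and let $\delta\downarrow0$. This gives
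\begin{align*}
\tfrac12\|\chi_jv_t\|^2&\leq\int_0^t\!\!\int_M-\chi_j^2|\nabla_Hv|^2+2\chi_j|\nabla_Hv|\,(|\nabla_H\chi_j|+\chi_j)v+4nv^2\\
&\leq\int_0^t\!\!\int_M\big((|\nabla_H\chi_j|+1)^2+4n\big)v^2 .
\end{align*}
In the limit $\|v_t\|^2\leq(8n+2)\int_0^t\|v_s\|^2ds$, and so $v=0$ by Gronwall's lemma.

A general $f$ is the weak limit of non-negative $f_k\in C_c^\infty(M)$ supported in a fixed compact set. The map $x\mapsto p_\e(x,\cdot)$ is continuous into $L^2$, so $P_\e f_k\to P_\e f$ in $L^2$. The moments then converge locally smoothly, and the inequality passes to the limit.
\end{proof}

It remains to identify $c$. Since $\gamma_t(r)=\int_0^t(t-s)e^{-sr}ds$, we have
\begin{equation}\label{E:Q}
Q_t=4\big(nB_t(\tau)-\lambda A_t(\tau)\big)e^{-t\lambda},
\end{equation}
where
\begin{equation}\label{E:AB}
\begin{split}
A_t&=2\int_0^t(t-s)e^{-Ks}\cosh2s\tau\,ds\ \geq\ e^{-Kt}\,\frac{\sinh^2t\tau}{\tau^2},\\
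B_t&=t+2\tau\int_0^t(t-s)e^{-Ks}\sinh2s\tau\,ds\ \leq\ \frac{\sinh t\tau\cosh t\tau}{\tau}.
\end{split}
\end{equation}
Both inequalities are equalities when $K=0$.

\section{General heat kernel estimates}\label{S:GE}

Until Theorem~\ref{T:neg} we take $K=0$. If $q(\tau)$ is the Fourier transform of an even finite measure, then $q(D)$ is convolution with that measure along Reeb orbits. For $0<s<t$ we have the classical transforms
\begin{equation}\label{E:FT}
\begin{split}
\frac{\tau}{\sinh t\tau}&=\int_\R e^{i\sigma\tau}\frac{\pi}{2t^2\big(\cosh(\pi\sigma/t)+1\big)}\,d\sigma,\\
\frac{\sinh s\tau}{\sinh t\tau}&=\int_\R e^{i\sigma\tau}\frac{\sin(\pi s/t)}{2t\big(\cosh(\pi\sigma/t)+\cos(\pi s/t)\big)}\,d\sigma .
\end{split}
\end{equation}
Both kernels are strictly positive. By \eqref{E:Heis}, $(4\pi)^nh_t$ is the $n$-fold convolution of the first. Hence $h_t$ is even and log-concave, and
\begin{equation}\label{E:h}
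h_t(\sigma)=\frac{h_1(\sigma/t)}{t^{n+1}},\qquad\int_\R h_t=(4\pi t)^{-n},\qquad\lim_{|\sigma|\to\infty}\frac{\log h_t(\sigma)}{|\sigma|}=-\frac\pi t .
\end{equation}

\begin{proof}[Proof of Theorem B]
We have $\beta_t(\mp2\tau)^{-1}=\tau\coth t\tau\mp\tau$, and $J\nabla_T=\mp D$ where $J=\pm i$. So the moment $b$ solves the stated equation. It is the only square integrable solution, because these multipliers do not vanish. By \eqref{E:Q} and \eqref{E:AB},
\begin{equation}\label{E:exact}
\partial_tu+nD\coth(tD)\,u=\Big(\frac{D}{2\sinh tD}\Big)^2c .
\end{equation}
Now \eqref{E:Harnack} follows from Theorem~\ref{T:cone} and \eqref{E:FT}. Equality on $\Hn$ is checked in Section~\ref{S:Heis}.
\end{proof}

The identity \eqref{E:exact} can be integrated in time. Put
\[ m_{s,t}(\tau)=\Big(\frac{\sinh s\tau}{\sinh t\tau}\Big)^n,\qquad k_{s,t}(\tau)=m_{s,t}(\tau)\Big(\frac{\tau}{2\sinh s\tau}\Big)^2 . \]
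Both have strictly positive kernels. Since $\partial_sm_{s,t}=n\tau\coth(s\tau)\,m_{s,t}$, for $0<\e<t$ we obtain
\begin{equation}\label{E:Duhamel}
u_t=m_{\e,t}(D)u_\e+\int_\e^tk_{s,t}(D)c_s\,ds .
\end{equation}
This holds in $\mathcal D$, and therefore pointwise. The integrand is continuous and non-negative.

\begin{lem}\label{L:rep}
Fix $y\in M$ and let $\rho_\e=(4\pi\e)^nu_\e(\phi_\sigma y)\,d\sigma$. Along some sequence $\e\to0$, these measures converge vaguely to a positive measure $\rho$ on $\R$, and for all $t$ and $\sigma$
\[ u_t(\phi_\sigma y)=(h_t*\rho)(\sigma)+\int_0^tk_{s,t}(D)c_s\,(\phi_\sigma y)\,ds . \]
\end{lem}

\begin{proof}
The ratio of the second kernel in \eqref{E:FT} to the first is $s(1+o(1))$ as $s\to0$, uniformly in $\sigma$. So the kernel of $m_{\e,t}$ is $(1+o(1))(4\pi\e)^nh_t$, again uniformly. The first term of \eqref{E:Duhamel}, evaluated at $\phi_\sigma y$, is thus $(1+o(1))(h_t*\rho_\e)(\sigma)$.

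In particular $\limsup_{\e\to0}\int h_t\,d\rho_\e\leq u_t(y)$ for every $t$, so a vague limit $\rho$ exists along a sequence. By \eqref{E:h}, the function $h_t(\sigma-\cdot)/h_{2t}$ vanishes at infinity. Hence $h_t*\rho_\e\to h_t*\rho$ pointwise. The integral in \eqref{E:Duhamel} converges by monotonicity.
\end{proof}

The only information that we need at $t=0$ is the following, which does not involve curvature.

\begin{lem}\label{L:small}
For all $x\in M$ and $\delta>0$,
\[ \liminf_{\e\to0}\ (4\pi\e)^n\int_{-\delta}^{\delta}p_\e(x,\phi_\sigma x)\,d\sigma\geq1 . \]
\end{lem}

\begin{proof}
In privileged coordinates at $x$, the rescaled heat kernels converge to the heat kernel of the nilpotent approximation \cite[Theorem A]{CHT}, which here is $\Hn$. Darboux coordinates for $\theta$ are privileged, and in them $T=\partial_\sigma$. So $\e^{n+1}p_\e(x,\phi_{\e r}x)\to h_1(r)$ for every $r\in\R$. Now substitute $\sigma=\e r$ and apply Fatou's lemma and \eqref{E:h}.
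\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma~\ref{L:rep} with $f=\delta_x$ and $y=x$. By Lemma~\ref{L:small}, $\rho([-\delta,\delta])\geq1$ for every $\delta$, so $\rho(\{0\})\geq1$. Therefore
\begin{equation}\label{E:excess}
p_t(x,\phi_\sigma x)\geq h_t(\sigma)+\int_0^tk_{s,t}(D)c_s\,(\phi_\sigma x)\,ds\geq h_t(\sigma).
\end{equation}

Suppose that equality holds for some $(x,\sigma,t)$. The kernel of $k_{s,t}$ is strictly positive, so $c_s(x)=0$ for all $0<s<t$. The function $F=c-|b|^2/u$ is non-negative by Theorem~\ref{T:cone}, and $\Box F\geq0$ by \eqref{E:F}. By Bony's strong maximum principle \cite{Bo}, its zeros propagate along horizontal curves. Hence $F=0$ on $M\times(0,t)$.

Fix $s\in(0,t)$ and let $w=b_s/u_s$. Then \eqref{E:F} gives $\nabla_Hw=-I$ and $\Rc(w,w)=0$. As $\Rc\geq0$, this means $\Rc w=0$. The horizontal second derivatives of $w$ vanish, so \eqref{E:trace} yields $\nabla_Tw=0$. The flow $\psi_r$ of $w$ therefore commutes with the Reeb flow and multiplies the transverse K\"ahler metric by $e^{-2r}$.

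Along a trajectory, $|w|$ decays like $e^{-r}$. By completeness, $\psi_r(y)$ exists for all $r\geq0$ and converges as $r\to\infty$. Consequently
\[ |R|(y)=e^{-2r}|R|(\psi_ry)\longrightarrow0 , \]
and $\nabla$ is flat. A complete simply connected Sasakian manifold with flat Tanaka--Webster connection is isomorphic to $\Hn$ \cite{T}. So $M=\Gamma\backslash\Hn$, and
\[ p_t(x,\phi_\sigma x)=\sum_{g\in\Gamma}p_t^{\mathbb H}(\tilde x,g\phi_\sigma\tilde x). \]
Every term is positive and the identity contributes $h_t(\sigma)$, so $\Gamma$ is trivial.

The bound for the heat trace follows by integrating the case $\sigma=0$ over $M$.
\end{proof}

If the orbit of $x$ is periodic, then so is $\rho$, and the same argument gives more.

\begin{cor}\label{C:per}
If $\Rc\geq0$ and $\phi_\ell x=x$ for some $\ell>0$, then
\[ p_t(x,\phi_\sigma x)\geq\sum_{j\in\mathbb Z}h_t(\sigma+j\ell). \]
\end{cor}

\begin{proof}[Proof of Theorem C]
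Consider positive functions $g$ on $\R$ satisfying $g(\sigma+r)\leq e^{\pi|r|/t}g(\sigma)$. This property is preserved by sums and by convolution with positive measures. The first kernel in \eqref{E:FT} has it, and so does the second when $s=t/2$. Thus the kernel of $m_{t/2,t}$ has it, as does the kernel of
\[ k_{s,t}=\frac14\cdot\frac{\tau}{\sinh t\tau}\cdot\frac{\tau}{\sinh s\tau}\cdot\Big(\frac{\sinh s\tau}{\sinh t\tau}\Big)^{n-1}. \]
By \eqref{E:Duhamel} with $\e=t/2$, the function $\sigma\mapsto u_t(\phi_\sigma y)$ has it too. This proves $|Tu_t|\leq\pi u_t/t$.

Next use \eqref{E:Duhamel} with $\e=s$, the bound $u_s(\phi_\sigma y)\geq e^{-\pi|\sigma|/s}u_s(y)$ and Parseval's formula. Since $\sinh(s\tau)/\tau\geq s$,
\[ \frac{u_t(y)}{u_s(y)}\geq\int_\R m_{s,t}(\tau)\frac{s\,d\tau}{\pi^2+s^2\tau^2}\geq\Big(\frac st\Big)^{n+1}\int_\R\Big(\frac{\xi}{\sinh\xi}\Big)^n\frac{d\xi}{\pi^2+\xi^2}. \]
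This gives the second inequality. The values $C_1=C_2=1$ are obtained in Theorem~\ref{T:low}. Optimality follows from \eqref{E:h}.
\end{proof}

On the diagonal, the argument extends to an arbitrary lower bound for the curvature, and hence to every compact Sasakian manifold.

\begin{thm}\label{T:neg}
If $M$ is complete and Sasakian with $\Rc\geq-K$, where $K\geq0$, then
\[ p_t(x,x)\geq h_t(0)\exp\Big(-(n+1)\int_0^{Kt}\frac{e^r-1}{r}\,dr\Big). \]
\end{thm}

\begin{proof}
Take $f=\delta_x$. The positive measure $\nu=e^{2\e\lambda}\mu_{P_\e f}$ does not depend on $\e$, and $(mf)(x)=\int m\,d\nu$ for every exponentially decaying multiplier $m$. For $0<s\leq t$ let
\[ q_s=\exp\Big(-n\int_s^te^{Kr}\tau\coth r\tau\,dr\Big)=m_{s,t}\,e^{-\eta_s},\]
where $\eta_s=n\int_s^t(e^{Kr}-1)\tau\coth r\tau\,dr$. By the L\'evy--Khintchine representation \eqref{E:LK}, $q_s$ is the Fourier transform of a positive measure. So Theorem~\ref{T:cone} gives
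\[ \int q_s\Big(\frac{\tau}{2\sinh s\tau}\Big)^2Q_s\,d\nu\geq0 . \]
As $q_s$, $\lambda$ and $\nu$ are non-negative, \eqref{E:Q} and \eqref{E:AB} imply that
\[ \frac{d}{ds}\int q_se^{-s\lambda}d\nu=\int q_s\big(ne^{Ks}\tau\coth s\tau-\lambda\big)e^{-s\lambda}d\nu\geq0 . \]
Hence $p_t(x,x)\geq q_s(D)u_s(x)$ for all $s<t$.

Write $\hat h_t=(\tau/4\pi\sinh t\tau)^n$. As $s\to0$, $(4\pi s)^{-n}q_s\to\hat h_te^{-\eta_0}$ in $L^1(\R)$, so the corresponding non-negative kernels converge uniformly. Lemma~\ref{L:small} now gives
\[ p_t(x,x)\geq\frac1{2\pi}\int_\R\hat h_te^{-\eta_0}\,d\tau . \]
Since $r\tau\coth r\tau$ increases with $r$,
\[ \eta_0\leq n\,t\tau\coth(t\tau)\int_0^{Kt}\frac{e^r-1}{r}\,dr . \]
From $\int(\tau\hat h_t)'d\tau=0$ we see that $n\,t\tau\coth t\tau$ has mean $n+1$ with respect to $\hat h_t\,d\tau$. Jensen's inequality completes the proof.
\end{proof}

\section{Manifolds of dimension three and five}\label{S:LD}

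When $n\leq2$, the Heisenberg kernel is an exact convolution factor of $u$ along every orbit.

\begin{thm}\label{T:low}
Let $M$ and $u$ be as in Theorem B, with $n\leq2$. For each $y\in M$ there are positive measures $\nu_t$ on $\R$, non-decreasing in $t$, such that
\[ u_t(\phi_\sigma y)=(h_t*\nu_t)(\sigma). \]
In particular, $t^{n+1}u_t(y)$ is non-decreasing in $t$.
\end{thm}

\begin{proof}
We can write
\[ k_{s,t}=\frac{(4\pi)^n}{4}\,\hat h_t\cdot\Big(\frac{\tau}{\sinh s\tau}\Big)^{2-n}. \]
The last factor does not depend on $t$, and for $n\leq2$ it is the Fourier transform of a positive measure. So Lemma~\ref{L:rep} gives the claim with
\[ \nu_t=\rho+\frac{(4\pi)^n}{4}\Big(\int_0^t\Big(\frac{D}{\sinh sD}\Big)^{2-n}c_s\,(\phi_\sigma y)\,ds\Big)d\sigma . \]
Then $t^{n+1}u_t(y)=\int h_1(\sigma/t)\,d\nu_t(\sigma)$. This is non-decreasing, because $h_1$ decreases with $|\sigma|$.
\end{proof}

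Taking $f=\delta_y$ and integrating over $y$ yields a universal inequality for the spectrum.

\begin{cor}
If $M$ is compact and Sasakian of dimension $3$ or $5$ with $\Rc\geq0$, then $t^{n+1}\sum_je^{-t\lambda_j}$ is non-decreasing. Equivalently, for all $t>0$,
\[ \sum_{j\geq0}\lambda_je^{-t\lambda_j}\leq\frac{n+1}{t}\sum_{j\geq0}e^{-t\lambda_j}. \]
\end{cor}

By Weyl's law, the constant $n+1$ cannot be lowered on any such manifold.

\section{Examples}\label{S:EX}

\subsection{The Heisenberg group}\label{S:Heis}

Here $\theta=d\sigma+\frac12\ip{Jz}{dz}$, and we identify $HM$ with $\mathbb C^n$. Then $\nabla_H=\nabla_z-\frac12Jz\,\partial_\sigma$. Let $u=p_t^{\mathbb H}(0,\cdot)$. Differentiating \eqref{E:Heis} gives
\begin{align*}
2\nabla_Hu&=(D\coth tD+J\nabla_T)(-uz),\\
\partial_tu+nD\coth(tD)\,u&=\Big(\frac{D}{2\sinh tD}\Big)^2\big(|z|^2u\big).
\end{align*}
So $b=-uz$ and $c=|z|^2u$, and the first inequality in \eqref{E:Harnack} is an equality at every point. On the quotient of $\Hn$ by $\phi_\ell$, Corollary~\ref{C:per} is an equality as well.

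\subsection{Bundles over K\"ahler manifolds}

Let $(N,\omega)$ be a complete K\"ahler manifold of complex dimension $n$ with $\mathrm{Ric}\geq0$. Suppose that $L$ is a Hermitian holomorphic line bundle with curvature $-i\omega$. The unit circle bundle of $L^{-1}$ is Sasakian with $\Rc\geq0$, and its Reeb orbits have period $2\pi$. If $H_t^k$ is the heat kernel of the connection Laplacian on $L^k$, then
\[ H_t^k(x,x)=\int_0^{2\pi}e^{ik\sigma}p_t(\tilde x,\phi_\sigma\tilde x)\,d\sigma . \]
By Corollary~\ref{C:per}, the sequence $H_t^k(x,x)-\hat h_t(k)$ is positive definite on $\mathbb Z$. In particular
\[ \Big|H_t^k(x,x)-\Big(\frac{k}{4\pi\sinh tk}\Big)^n\Big|\leq H_t^0(x,x)-\frac1{(4\pi t)^n}. \]
Thus the deficit in \eqref{E:CY} controls the deviation from Mehler's formula for all powers of $L$ at once.

Suppose instead that $\omega=d\alpha$, and take $M=N\times\R$ with $\theta=d\sigma+\alpha$. Then $p_t((x,0),(y,\sigma))/H^0_t(x,y)$ is the density of the stochastic area $-\int\alpha$ of the Brownian bridge from $x$ to $y$. Theorem A bounds this density from below for loops. When $n\leq2$, Theorem~\ref{T:low} says that the area of any bridge is distributed as the L\'evy area of a Brownian loop in $\mathbb C^n$ plus an independent random variable.

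\subsection{Failure away from the Reeb orbit}

One might hope for the inequality
\begin{equation}\label{E:false}
p_t\big(x,\phi_\sigma\exp_xz\big)\geq p_t^{\mathbb H}\big(0,(z,\sigma)\big),\qquad z\in H_xM,
\end{equation}
at least for small $z$ and $\sigma$. We show that it can fail when $\Rc=0$.

Let $N$ be the K3 surface obtained as the double cover of $\mathbb{CP}^2$ branched along a smooth sextic. Let $L$ be the pull-back of $\mathcal O(1)$, and give $N$ the Ricci-flat metric in $2\pi c_1(L)$. By uniqueness, the covering involution is an isometry. It lifts to an automorphism of the circle bundle $M$, whose fixed set is the preimage of the ramification curve $C$. Since $C$ has genus $10$, it contains a small convex disc $U$ of negative curvature.

Choose $x$ over the centre of $U$, a vector $z_0\neq0$ tangent to $C$, and $\sigma_0\neq0$. Put $(z,\sigma)=(\e z_0,\e^2\sigma_0)$ and $y=\phi_\sigma\exp_xz$. The point $(z_0,\sigma_0)$ lies outside the cut locus of the origin in $\Hn$, and the rescaled structures converge smoothly to $\Hn$. So for small $\e$ there is exactly one minimizing horizontal geodesic from $x$ to $y$. It is fixed by the involution, and therefore projects to a curve in $U$ of length $d(x,y)$. This curve and its geodesic chord, which has length $|z|$, bound signed area $\pm\sigma$.

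By Reshetnyak's majorization theorem \cite{R}, there is a $1$-Lipschitz map from a convex plane domain to $U$ that takes the boundary onto this closed curve and preserves its arclength. The chord corresponds to a straight segment. The domain has area at least $|\sigma|$, and equality would make the map a local isometry, which is impossible as $U$ is negatively curved.

Now $d_{\mathbb H}(0,(z,\sigma))$ is the least length of a plane curve that bounds area $|\sigma|$ over a chord of length $|z|$, and it increases strictly with $|\sigma|$. Hence $d(x,y)>d_{\mathbb H}(0,(z,\sigma))$. Since $4t\log p_t\to-d^2$ as $t\to0$ on both spaces \cite{L}, the inequality \eqref{E:false} fails for all small $t$.

\end{document}
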